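\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\T}{\mathbb T}
\newcommand{\E}[1]{\mathrm E\left[#1\right]}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dom}{\operatorname{dom}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Time-Consistency of Monetary Risk Measures\\ without Continuity or Relevance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give dual characterizations of time-consistency for arbitrary dynamic monetary risk measures on bounded discrete-time processes. The horizon may be infinite, and no convexity, continuity or relevance is assumed. Time-consistency holds exactly when the increments of the risk measure are given by time-consistent linear functionals. In the convex case it is equivalent to the existence, for each position, of one linear model that is a worst case at all times, and to a representation by a set of such models that is stable under concatenation. We also show that a static convex risk measure with a sigma-additive representation has a time-consistent extension if and only if its penalty function satisfies an exchange inequality. This extends the m-stability criterion from coherent to convex risk measures. It fails without sigma-additivity.
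\end{abstract}

\section{Introduction}

Coherent and convex risk measures go back to Artzner et al.\ (1999) and F\"ollmer and Schied (2002). In the coherent case, time-consistency was linked to the stability of a set of probability measures under pasting by Epstein and Schneider (2003) and Delbaen (2006), among others. Cheridito, Delbaen and Kupper (2004), cited below as CDK, treat risk measures for bounded processes that have a sigma-additive representation. They show that a relevant coherent risk measure starts a time-consistent process if and only if its representing set is stable under concatenation (their Theorems 4.14 and 4.16). For convex risk measures they characterize time-consistency by an identity between the penalty functions of different dates (Theorems 4.19 and 4.22).

This cocycle identity was developed further by F\"ollmer and Penner (2006), Bion-Nadal (2009) and Cheridito and Kupper (2011). The versions in Acciaio and Penner (2011) and Acciaio et al.\ (2012) need no relevance, and Ferrari et al.\ (2026) cover cash-subadditive risk measures. All of these dual characterizations use convexity and sigma-additivity. For finitely many steps, finitely additive envelope theorems are known in the theory of lower previsions; see Miranda and de Cooman (2007). Laeven et al.\ (2023) study star-shaped risk measures through BSDEs. The question of what the initial risk measure determines about later ones is studied by Roorda and Schumacher (2016) for weak forms of consistency, and by Beiglb\"ock et al.\ (2026) under relevance and adapted law invariance.

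In this paper we improve the results of CDK in two directions. First, we remove their hypotheses. Theorem \ref{meanvalue} characterizes time-consistency in terms of linear functionals for every monetary risk measure process. Theorem \ref{concave} gives the cocycle and concatenation criterion for every convex one, with attained minima, together with a criterion that involves no penalty function. Secondly, we return to the sigma-additive setting and find the convex counterpart of m-stability. Theorem \ref{exchange} decides from the penalty function at time $0$ alone whether a time-consistent extension exists. It needs no relevance. It does need continuity, and we show that this cannot be avoided.

The main tool for the first part is a Hahn--Banach theorem that preserves time-consistency. For a finite horizon one could simply compose one-step supporting functionals. On an infinite horizon the limits involved do not commute with finitely additive functionals, and unbounded stopping times impose further constraints. We use instead a maximality argument, modelled on the proof of the Hahn--Banach theorem by minimal sublinear functionals (see Simons, 2008) and similar in spirit to the Markov selection of Krylov (1973). The condition in Theorem \ref{meanvalue} is an abstract form of the linearization of BSDEs (El Karoui et al., 1997). That sigma-additive worst-case measures remain worst cases is Proposition 18 of Acciaio and Penner (2011), and Hanany and Klibanoff (2009) use supporting measures to characterize a different notion of dynamic consistency. The form of the exchange inequality is borrowed from discrete convex analysis (Murota, 2003).

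Section 2 fixes the notation, and Section 3 contains the Hahn--Banach theorem. The dual characterizations are proved in Section 4 and the extension theorem in Section 5. Section 6 gives examples that show the limits of the results.

\section{The setup and notation}

We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\in\mathbb N},P)$ with trivial $\F_0$, and all relations hold almost surely. Fix $T\in\mathbb N\cup\{\infty\}$ and put $\T:=[0,T]\cap\mathbb N$. Let $\Theta$ be the set of finite stopping times $\theta\le T$, and $\R$ the space of bounded adapted processes indexed by $\T$, with the supremum norm $\|\cdot\|$. For $\theta\in\Theta$ and $\xi\in L^\infty(\F_\theta)$ we write
$$[\xi]_\theta:=\xi 1_{[\theta,T]}\in\R .$$
A process $X$ is \emph{stopped at} $\theta$ if $X_t=X_{t\wedge\theta}$ for all $t$. As in CDK, we state everything for utility functionals, the negatives of risk measures.

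\begin{definition}\label{utility}
A \emph{monetary utility functional at time} $t$ is a map $\phi_t:\R\to L^\infty(\F_t)$ such that
\begin{itemize}
\item[(0)] $\phi_t([1_A]_tX)=1_A\phi_t(X)$ for $A\in\F_t$,
\item[(1)] $\phi_t(X)\le\phi_t(Y)$ if $X\le Y$,
\item[(2)] $\phi_t(X+[\xi]_t)=\phi_t(X)+\xi$ for $\xi\in L^\infty(\F_t)$.
\end{itemize}
It is \emph{coherent} if it is concave and positively homogeneous. It is \emph{continuous} if $\phi_t(X^n)\downarrow\phi_t(X)$ whenever $X^n\downarrow X$ in $\R$. A \emph{utility process} is a family $\phi=(\phi_t)_{t\in\T}$ of monetary utility functionals. It is called concave, coherent, linear or continuous if all its members are.
\end{definition}

Conditions (1) and (2) give $|\phi_t(X)-\phi_t(Y)|\le\|X-Y\|$. Together with (0), this shows that concavity and homogeneity for real scalars imply the same properties for bounded $\F_t$-measurable scalars. So these notions agree with those of CDK. We write $\phi\le\psi$ if $\phi_t(X)\le\psi_t(X)$ for all $t$ and $X$.

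For $\theta\in\Theta$ define
$$\phi_\theta(X):=\sum_{t\in\T}1_{\{\theta=t\}}\phi_t(X),\qquad
\bar\phi_\theta X:=X1_{[0,\theta)}+[\phi_\theta(X)]_\theta .$$
The operator $\bar\phi_\theta:\R\to\R$ is monotone, and its values are stopped at $\theta$. If $W$ is stopped at $\theta$, then
\begin{equation}\label{cash}
\bar\phi_\theta(X+W)=\bar\phi_\theta X+W\quad\text{and}\quad\bar\phi_\theta W=W .
\end{equation}
Moreover, if $\tau=\sigma$ and $X=Y$ on a set $B\in\F_\tau$, then $\bar\phi_\tau X=\bar\phi_\sigma Y$ on $B$. We refer to this property and to (0) as \emph{locality}.

\begin{definition}
A utility process $\phi$ is \emph{time-consistent} if $\bar\phi_\tau\bar\phi_\theta=\bar\phi_\tau$ for all $\tau\le\theta$ in $\Theta$. It is \emph{rejection consistent} if $\bar\phi_\tau\bar\phi_\theta\ge\bar\phi_\tau$ for all such $\tau,\theta$. By $\cL$ we denote the set of all time-consistent linear utility processes.
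\end{definition}

By locality it suffices to check these conditions for deterministic $\tau$, so the first one is Definition 4.3 of CDK. The elements of $\cL$ will be our dual objects. They are systems of conditional expectations, not necessarily sigma-additive, that obey the tower property at all finite stopping times. For instance, an integrable, strictly positive adapted process $a$ with $\E{\sum_s a_s}=1$ gives the element
$$\ell_t(X)=\frac{\E{\sum_{s\ge t}X_sa_s\mid\F_t}}{\E{\sum_{s\ge t}a_s\mid\F_t}} .$$

\section{A Hahn--Banach theorem for utility processes}

\subsection{Concatenation}

\begin{definition}
The \emph{concatenation} of two utility processes $\phi$ and $\psi$ at $\theta\in\Theta$ is
$$(\phi\oplus^\theta\psi)_t(X):=\phi_t(\bar\psi_{\theta\vee t}X),\quad t\in\T .$$
A set of utility processes is \emph{stable} if it is closed under all concatenations.
\end{definition}

Clearly $\chi=\phi\oplus^\theta\psi$ is a utility process, and it is concave or linear if $\phi$ and $\psi$ are. It satisfies $\bar\chi_\tau=\bar\psi_\tau$ on $\{\tau\ge\theta\}$ and $\bar\chi_\tau=\bar\phi_\tau\bar\psi_\theta$ on $\{\tau\le\theta\}$. For the sigma-additive elements of $\cL$ above, this is the operation $\oplus^\theta_\Omega$ of CDK.

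\begin{lemma}\label{concat}
If $\phi$ and $\psi$ are both rejection consistent, or both time-consistent, then so is $\chi=\phi\oplus^\theta\psi$. In particular, $\cL$ is stable.
\end{lemma}

\begin{proof}
Let $\tau\le\sigma$. On $\{\tau\ge\theta\}$ the required relation between $\bar\chi_\tau\bar\chi_\sigma$ and $\bar\chi_\tau$ is the one assumed for $\psi$. By locality we may therefore replace $\tau$ by $\tau\wedge\theta$ and assume $\tau\le\theta$. We claim that
\begin{equation}\label{key}
\bar\psi_\theta\bar\chi_\sigma X\ge\bar\phi_{\sigma\wedge\theta}\bar\psi_\theta X .
\end{equation}
On $\{\sigma\ge\theta\}$ the left side is $\bar\psi_\theta\bar\psi_{\sigma\vee\theta}X$ and the right side is $\bar\psi_\theta X$. On $\{\sigma<\theta\}$ the process $\bar\chi_\sigma X$ equals the right side, which is stopped at $\theta$ and hence fixed by $\bar\psi_\theta$. This proves \eqref{key}. Applying $\bar\phi_\tau$, we get
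$$\bar\chi_\tau\bar\chi_\sigma X\ge\bar\phi_\tau\bar\phi_{\sigma\wedge\theta}\bar\psi_\theta X\ge\bar\phi_\tau\bar\psi_\theta X=\bar\chi_\tau X .$$
In the time-consistent case all these inequalities are equalities.
\end{proof}

\subsection{Directional derivatives and linear majorants}

For a concave utility process $\phi$ and $X\in\R$, let
$$\phi^X_t(Y):=\sup_{n\ge1}\,n\big(\phi_t(X+Y/n)-\phi_t(X)\big).$$
The sequence on the right is increasing and bounded by $\|Y\|$. Thus $\phi^X$ is the directional derivative of $\phi$ at $X$, and it is a coherent utility process. It need not inherit time-consistency, but it inherits half of it.

\begin{lemma}\label{derivative}
If $\phi$ is concave and time-consistent, then $\phi^X$ is rejection consistent.
\end{lemma}

\begin{proof}
Let $\tau\le\theta$ and $\psi=\phi^X$. The process $Y^n:=n(\bar\phi_\theta(X+Y/n)-\bar\phi_\theta X)$ is stopped at $\theta$, and $Y^n\le\bar\psi_\theta Y$. By \eqref{cash}, $\bar\phi_\theta(X+Y^n/n)=\bar\phi_\theta(X+Y/n)$. Hence
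$$\phi_\tau(X+Y/n)=\phi_\tau(X+Y^n/n)\le\phi_\tau(X+\bar\psi_\theta Y/n).$$
Subtract $\phi_\tau(X)$, multiply by $n$ and let $n\to\infty$.
\end{proof}

\begin{theorem}\label{HB}
For every concave, rejection consistent utility process $\phi$ there exists an $\ell\in\cL$ with $\ell\ge\phi$.
\end{theorem}

\begin{proof}
Consider the set of all concave, rejection consistent utility processes that dominate $\phi$. For a non-empty chain $(\psi^i)$ in this set, $\psi_t(X):=\esssup_i\psi^i_t(X)$ defines a concave utility process. It is rejection consistent because
$$\bar\psi^i_\tau X\le\bar\psi^i_\tau\bar\psi^i_\theta X\le\bar\psi_\tau\bar\psi_\theta X\quad\text{for all }i .$$
So Zorn's lemma gives a maximal element $\ell$.

For $\theta\in\Theta$, the process $\ell\oplus^\theta\ell$ dominates $\ell$, and it belongs to our set by Lemma \ref{concat}. Hence it equals $\ell$. This means that $\ell$ is time-consistent, and Lemma \ref{derivative} applies. By concavity $\ell^0\ge\ell$, so $\ell=\ell^0$ is coherent. Superadditivity and homogeneity now give $\ell^X\ge\ell$, and so $\ell^X=\ell$, for every $X$. Therefore
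$$\ell_t(-X)=\ell^X_t(-X)=-\ell_t(X).$$
A coherent functional with this property is linear.
\end{proof}

\section{Dual characterizations of time-consistency}

\subsection{Monetary utility processes}

\begin{theorem}\label{meanvalue}
For every utility process $\phi$ the following are equivalent:
\begin{itemize}
\item[\rm(1)] $\phi$ is time-consistent.
\item[\rm(2)] For all $X,Y\in\R$ there exists an $\ell\in\cL$ such that
$$\phi_t(X)-\phi_t(Y)=\ell_t(X-Y)\quad\text{for all }t\in\T .$$
\end{itemize}
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1): Let $\tau\le\theta$, and choose $\ell$ for $X$ and $Y=\bar\phi_\theta X$. Then $X-Y$ vanishes before $\theta$, and $\ell_\theta(X-Y)=\phi_\theta(X)-\phi_\theta(Y)=0$. So $\bar\ell_\theta(X-Y)=0$, and
$$\phi_\tau(X)-\phi_\tau(Y)=\ell_\tau(\bar\ell_\theta(X-Y))=0 .$$

(1) $\Rightarrow$ (2): Let $w_t(W)$ be the largest $\xi\in L^\infty(\F_t)$ with $\xi\le W_s$ for all $s\ge t$. Then $w$ is a time-consistent coherent utility process. Since $\bar w_\sigma(U-V)$ is stopped at $\sigma$ and dominated by $U-V$, \eqref{cash} gives
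\begin{equation}\label{dominate}
\bar w_\sigma(U-V)\le\bar\phi_\sigma U-\bar\phi_\sigma V,\quad U,V\in\R .
\end{equation}
Put $Z^\infty:=Z:=X-Y$, and $Z^\theta:=\bar\phi_\theta X-\bar\phi_\theta Y$ for $\theta\in\Theta$. Let $\sigma\in\Theta$ and $\sigma\le\theta\in\Theta\cup\{\infty\}$. The process $Z^\theta-Z^\sigma$ vanishes before $\sigma$. By \eqref{dominate} and (1), $\bar w_\sigma(\pm Z^\theta)\le\pm Z^\sigma$. Locality and homogeneity of $w$ then yield
\begin{equation}\label{noarb}
\bar w_\sigma\big(\lambda(Z^\theta-Z^\sigma)\big)\le0\quad\text{for all }\lambda\in L^\infty(\F_\sigma).
\end{equation}

For $\tau\in\Theta$, let $\M_\tau$ be the vector space of all finite sums
$$M=\sum_{j=1}^n\lambda_j(Z-Z^{\theta_j}),\qquad\tau\le\theta_j\in\Theta,\quad\lambda_j\in L^\infty(\F_{\theta_j}).$$
We show that $w_\tau(M)\le0$. Two stopping times in the sum can be replaced by their minimum and maximum, if their coefficients are interchanged on the set where the first is larger. So we may assume $\theta_1\le\dots\le\theta_n$. With $\theta_{n+1}:=\infty$ and
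$$M^k:=\sum_{j=1}^k(\lambda_1+\dots+\lambda_j)(Z^{\theta_{j+1}}-Z^{\theta_j}),$$
we have $M^0=0$ and $M^n=M$. As $M^{k-1}$ is stopped at $\theta_k$, \eqref{noarb} gives $\bar w_{\theta_k}M^k\le M^{k-1}$. Hence $w_\tau(M^k)\le w_\tau(M^{k-1})$ for all $k$, and $w_\tau(M)\le0$.

It follows that
$$\psi_t(W):=\esssup_{M\in\M_t}w_t(W+M)$$
lies between $w_t(W)$ and $\|W\|$, and defines a coherent utility process. To see that $\psi$ is rejection consistent, let $t\le\theta\in\Theta$. The identity
$$\lambda(Z-Z^\sigma)=\lambda(Z^{\sigma\vee\theta}-Z^\sigma)+\lambda(Z-Z^{\sigma\vee\theta})$$
shows that each $M\in\M_t$ is a sum $M'+M''$, where $M'\in\M_t$ is stopped at $\theta$ and $M''\in\M_\theta$. Since $1_{\{\theta=s\}}M''\in\M_s$ for every $s$, we have $\bar w_\theta(W+M'')\le\bar\psi_\theta W$. Therefore
$$w_t(W+M)=w_t\big(\bar w_\theta(W+M'')+M'\big)\le w_t(\bar\psi_\theta W+M')\le\psi_t(\bar\psi_\theta W).$$

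By Theorem \ref{HB} there is an $\ell\in\cL$ with $\ell\ge\psi$. Since $\psi_t(\pm(Z-Z^t))\ge w_t(0)=0$, we obtain $\ell_t(Z)=\ell_t(Z^t)=\phi_t(X)-\phi_t(Y)$ for all $t$.
\end{proof}

\subsection{Concave and coherent utility processes}

\begin{definition}
An element $\ell\in\cL$ is \emph{tangent} to $\phi$ at $X\in\R$ if
$$\phi_t(Y)\le\phi_t(X)+\ell_t(Y-X)\quad\text{for all }t\in\T\text{ and }Y\in\R .$$
\end{definition}

The inequality then also holds at stopping times. It says that the minimal penalty
\begin{equation}\label{minpen}
\alpha_t(\ell):=\esssup_{Y\in\R}\{\phi_t(Y)-\ell_t(Y)\}
\end{equation}
equals $\phi_t(X)-\ell_t(X)$, so that $\ell$ is a worst-case model for $X$ at all times.

\begin{theorem}\label{concave}
For every concave utility process $\phi$ the following are equivalent:
\begin{itemize}
\item[\rm(1)] $\phi$ is time-consistent.
\item[\rm(2)] For each $X\in\R$, some $\ell\in\cL$ is tangent to $\phi$ at $X$.
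\item[\rm(3)] There exist a stable set $\Q\subset\cL$ and a map $\alpha:\Q\to\R$ such that
\begin{equation}\label{rep}
\phi_\tau(X)=\min_{\ell\in\Q}\{\ell_\tau(X)+\alpha_\tau(\ell)\},\quad\tau\in\Theta,\ X\in\R,
\end{equation}
where the minimum is attained, and
\begin{equation}\label{cocycle}
\alpha_\tau(\ell\oplus^\theta\ell')=\alpha_\tau(\ell)+\ell_\tau\big([\alpha_\theta(\ell')-\alpha_\theta(\ell)]_\theta\big)
\end{equation}
for all $\ell,\ell'\in\Q$ and $\tau\le\theta$ in $\Theta$.
\end{itemize}
Moreover, if {\rm(1)--(3)} hold, one can take for $\Q$ the set of all $\ell\in\cL$ that are tangent to $\phi$ at some point, and for $\alpha$ the minimal penalty \eqref{minpen}.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): By Lemma \ref{derivative} and Theorem \ref{HB}, there is an $\ell\in\cL$ with $\ell\ge\phi^X$. It is tangent at $X$ because $\phi^X_t(Y-X)\ge\phi_t(Y)-\phi_t(X)$.

\medskip\noindent
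(2) $\Rightarrow$ (1): Fix $\tau\le\theta$ and $X$. Put $U:=\bar\phi_\theta X$ and $V:=X-U$, and let $K\ge\|V\|$ be an integer. The process $V$ vanishes before $\theta$. For an $\F_\theta$-measurable $s$ with finitely many values, define
$$f(s):=\phi_\theta(sV),\qquad X^s:=U+sV-[f(s)]_\theta .$$
Then $f(0)=f(1)=0$, $X^0=U$ and $X^1=X$. We have to show that $\phi_\tau(X^0)=\phi_\tau(X^1)$.

Let $h$ be another such random variable, and let $\ell$ be tangent at $X^s$. Tangency at time $\tau$ and the time-consistency of $\ell$ give
$$\phi_\tau(X^{s+h})-\phi_\tau(X^s)\le\ell_\tau\big([h\ell_\theta(V)-f(s+h)+f(s)]_\theta\big).$$
Tangency at time $\theta$, tested on $X^s-hV$, gives $h\ell_\theta(V)\le f(s)-f(s-h)$. Hence
\begin{equation}\label{step}
\phi_\tau(X^{s+h})-\phi_\tau(X^s)\le\|2f(s)-f(s-h)-f(s+h)\|_\infty .
\end{equation}

We now pass from $0$ to $1$ in steps that make the sum of these errors small. Fix integers $p,N\ge1$ and put
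$$\Delta_k:=2f\Big(\frac kN\Big)-f\Big(\frac{k-1}N\Big)-f\Big(\frac{k+1}N\Big),\quad k=0,\dots,N .$$
By concavity $\Delta_k\ge0$, and by telescoping $\sum_k\Delta_k\le2K/N$. Call $k$ \emph{large} at $\omega$ if $\Delta_k(\omega)>1/(pN)$. Each $\omega$ has at most $2Kp$ large indices. These depend on $\omega$, so we synchronize them by waiting. Let $s_0:=0$. Where $s_j=k/N<1$, and either $k$ is not large or $p$ divides $j$, put $s_{j+1}:=s_j+1/N$. Elsewhere put $s_{j+1}:=s_j$.

The $s_j$ are $\F_\theta$-measurable. The walk waits fewer than $p$ stages at each large index, so $s_n=1$ for $n:=N+2Kp^2$. For $s=s_j$ and $h=s_{j+1}-s_j$, the right side of \eqref{step} is at most $2K/N$ if $p$ divides $j$, and at most $1/(pN)$ otherwise. Summing over $j<n$, we get
$$\phi_\tau(X^1)-\phi_\tau(X^0)\le\frac n{pN}+\Big(\frac np+1\Big)\frac{2K}N .$$
As $N\to\infty$, the bound tends to $(1+2K)/p$. Letting $p\to\infty$ gives $\phi_\tau(X^1)\le\phi_\tau(X^0)$. The same walk from $1$ to $0$ gives the reverse inequality.

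\medskip\noindent
(1) $\Rightarrow$ (3): Take $\Q$ and $\alpha$ as in the last sentence of the theorem. Then \eqref{rep} follows from (2). Let $\ell$ be tangent at $X$ and $\ell'$ tangent at $X'$. Put
$$\ell'':=\ell\oplus^\theta\ell'\in\cL,\qquad X'':=X'+\bar\phi_\theta X-\bar\phi_\theta X' .$$
We show that $\ell''$ is tangent at $X''$. Since $X''-X'$ is stopped at $\theta$, the tangent inequality holds on $\{t\ge\theta\}$. In particular, for every $Y$,
$$W:=\bar\phi_\theta Y-\bar\phi_\theta X''\le\bar\ell'_\theta(Y-X'').$$
Now $\bar\phi_\theta X''=\bar\phi_\theta X$, and hence $\bar\phi_\theta(X+W)=\bar\phi_\theta Y$. So for $\tau\le\theta$ we have $\phi_\tau(X'')=\phi_\tau(X)$ and
$$\phi_\tau(Y)=\phi_\tau(X+W)\le\phi_\tau(X)+\ell_\tau(W)\le\phi_\tau(X'')+\ell''_\tau(Y-X'').$$
With $\tau=t\wedge\theta$ this is the tangent inequality on $\{t\le\theta\}$. Thus $\Q$ is stable. Finally,
$$\bar\ell'_\theta X''=\bar\phi_\theta X-[\alpha_\theta(\ell')]_\theta=\bar\ell_\theta X+[\alpha_\theta(\ell)-\alpha_\theta(\ell')]_\theta .$$
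Inserting this into $\alpha_\tau(\ell'')=\phi_\tau(X)-\ell_\tau(\bar\ell'_\theta X'')$ gives \eqref{cocycle}.

\medskip\noindent
(3) $\Rightarrow$ (1): From $\phi_t(0)=0$ we get $\alpha\ge0$. Let $\tau\le\theta$ and $U:=\bar\phi_\theta X$. By \eqref{rep} and \eqref{cocycle}, for all $Y\in\R$ and $\ell,\ell'\in\Q$,
$$\phi_\tau(Y)\le\ell_\tau\big(\bar\ell'_\theta Y+[\alpha_\theta(\ell')-\alpha_\theta(\ell)]_\theta\big)+\alpha_\tau(\ell).$$
First take $Y=X$, with $\ell$ optimal for $\phi_\tau(U)$ and $\ell'$ optimal for $\phi_\theta(X)$. This gives $\phi_\tau(X)\le\ell_\tau(U)+\alpha_\tau(\ell)=\phi_\tau(U)$. Then take $Y=U$, with $\ell$ optimal for $\phi_\tau(X)$ and $\ell'$ optimal for $\phi_\theta(0)$. As $\alpha_\theta(\ell')=0$ and $U-[\alpha_\theta(\ell)]_\theta\le\bar\ell_\theta X$, this gives $\phi_\tau(U)\le\ell_\tau(X)+\alpha_\tau(\ell)=\phi_\tau(X)$.
\end{proof}

\begin{corollary}
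A coherent utility process $\phi$ is time-consistent if and only if there is a stable set $\Q\subset\cL$ such that $\phi_\tau(X)=\min_{\ell\in\Q}\ell_\tau(X)$ for all $\tau\in\Theta$ and $X\in\R$. In this case one can take $\Q=\{\ell\in\cL\mid\ell\ge\phi\}$.
\end{corollary}

\begin{proof}
By homogeneity, a finite minimal penalty is zero. So $\ell$ is tangent at some point if and only if $\ell\ge\phi$. Now apply Theorem \ref{concave}.
\end{proof}

\begin{remarks}\mbox{}\\
{\bf 1.} Minimizing over $\ell'$ in \eqref{cocycle} gives
$$\alpha_\tau(\ell)=\min_{\ell'\in\Q}\alpha_\tau(\ell\oplus^\theta\ell')+\ell_\tau([\alpha_\theta(\ell)]_\theta).$$
Up to the sign convention, this is the identity in Theorems 4.19 and 4.22 of CDK.\\
{\bf 2.} Suppose the $\phi_t$ are continuous for bounded increasing sequences. Then every tangent $\ell$ is sigma-additive, since $Y^n\uparrow0$ implies $0\ge\ell_t(Y^n)\ge\phi_t(X+Y^n)-\phi_t(X)\to0$. In this case (2) $\Rightarrow$ (1) is a converse to the known persistence of worst-case measures.
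\end{remarks}

\section{Time-consistent extensions of a concave utility functional}

\subsection{The exchange inequality}

Let $\D$ be the set of non-negative adapted processes $a$ with $\E{\sum_sa_s}=1$. These are the increment processes of the elements of $\D_{0,T}$ in CDK. For $X\in\R$ and $t\in\T$ put
$$\ang{X,a}_t:=\E{\textstyle\sum_{s\ge t}X_sa_s\mid\F_t},\qquad\ang{X,a}:=\ang{X,a}_0,\qquad m_t(a):=\ang{1,a}_t .$$
Let $\D_t$ consist of all $c\in\D$ that vanish before $t$ and satisfy $m_t(c)=1$. The \emph{tail} $a^t\in\D_t$ of $a\in\D$ is $a1_{[t,T]}/m_t(a)$ on $\{m_t(a)>0\}$, and $1_{\{t\}}$ elsewhere. For $c\in\D_t$ we write
$$a\oplus^tc:=a1_{[0,t)}+m_t(a)c\in\D ,$$
so that $a=a\oplus^ta^t$.

In this section $u:\R\to\mathbb R$ is a continuous concave monetary utility functional at time $0$. By Theorem 3.15 of CDK,
\begin{equation}\label{static}
u(X)=\inf_{a\in\D}\{\ang{X,a}+\gamma(a)\},\quad\text{where}\quad\gamma(a):=\sup_{X\in\R}\{u(X)-\ang{X,a}\}\in[0,\infty].
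\end{equation}
Put $\dom\gamma:=\{a\in\D\mid\gamma(a)<\infty\}$. Let $S_t\in\F_t$ be the essential union of the sets $\{m_t(a)>0\}$, $a\in\dom\gamma$. If $u$ is relevant, that is, if $u(-\varepsilon[1_A]_t)<0$ for all $t$, $\varepsilon>0$ and non-null $A\in\F_t$, then $S_t=\Omega$. An \emph{extension} of $u$ is a time-consistent utility process $\phi$ with $\phi_0=u$.

\begin{definition}
The penalty $\gamma$ satisfies the \emph{exchange inequality} if
\begin{equation}\label{EI}
\gamma\big(a+g(b^t-a^t)\big)+\gamma\big(b+g(a^t-b^t)\big)\le\gamma(a)+\gamma(b)
\end{equation}
for all $a,b\in\D$, $t\in\T$ and $\F_t$-measurable $g$ with $0\le g\le m_t(a)\wedge m_t(b)$.
\end{definition}

The two processes on the left belong to $\D$. They arise when the models $a$ and $b$ trade the same amount $g$ of their conditional futures.

\begin{theorem}\label{exchange}
The following are equivalent:
\begin{itemize}
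\item[\rm(1)] $u$ has an extension.
\item[\rm(2)] $u$ has a concave and continuous extension.
\item[\rm(3)] $\gamma$ satisfies the exchange inequality.
\end{itemize}
Moreover, if $\phi$ is an extension, then $\phi_t$ is uniquely determined on $S_t$.
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1) is trivial.

\medskip\noindent
(1) $\Rightarrow$ (3): Let $\phi$ be an extension, and let $a',b'$ be the two processes on the left of \eqref{EI}. Given $X,Y\in\R$, put $V:=X-\bar\phi_tX$ and $W:=Y-\bar\phi_tY$. Let $V^a$ equal $V$ on $\{\ang{V,a^t}_t\le\ang{W,a^t}_t\}$ and $W$ elsewhere, and define $V^b$ in the same way from $b^t$. By locality, $\phi_t(V^a)=\phi_t(V^b)=0$. So $X':=\bar\phi_tX+V^a$ and $Y':=\bar\phi_tY+V^b$ satisfy $u(X')=u(X)$ and $u(Y')=u(Y)$. Next,
\begin{align*}
\ang{V,a'}+\ang{W,b'}&=\E{(m_t(a)-g)\ang{V,a^t}_t+g\ang{W,a^t}_t}\\
&\quad+\E{(m_t(b)-g)\ang{W,b^t}_t+g\ang{V,b^t}_t}\ \ge\ \ang{V^a,a}+\ang{V^b,b}.
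\end{align*}
On processes stopped at $t$, $a'$ acts as $a$ and $b'$ acts as $b$. Hence
$$u(X)-\ang{X,a'}+u(Y)-\ang{Y,b'}\le u(X')-\ang{X',a}+u(Y')-\ang{Y',b}\le\gamma(a)+\gamma(b),$$
which gives \eqref{EI}.

\medskip\noindent
(3) $\Rightarrow$ (2): In Steps 1 and 2 the time $t$ is fixed.

\emph{Step 1: each $a\in\dom\gamma$ defines a conditional functional.} Let
$$I_a(X):=\inf_{c\in\D_t}\big\{\E{m_t(a)\ang{X,c}_t}+\gamma(a\oplus^tc)\big\}.$$
This is finite, monotone and concave in $X$, and depends only on $X1_{[t,T]}$. Also $I_a(X+[\xi]_t)=I_a(X)+\E{m_t(a)\xi}$ for $\xi\in L^\infty(\F_t)$.

For $A\in\F_t$ write $X_AY:=[1_A]_tX+[1_{A^c}]_tY$. Applied to $a\oplus^tc$ and $a\oplus^td$ with $g=1_Am_t(a)$, \eqref{EI} reads
$$\gamma(a\oplus^tc_Ad)+\gamma(a\oplus^td_Ac)\le\gamma(a\oplus^tc)+\gamma(a\oplus^td).$$
Therefore $I_a(X_AY)+I_a(Y_AX)\le I_a(X)+I_a(Y)$. Using this for the pair $X_AY$, $Y_AX$ shows that equality holds. It follows that $A\mapsto I_a([1_A]_tX)-I_a(0)$ is finitely additive on $\F_t$. Its absolute value is at most $\|X\|\,\E{1_Am_t(a)}$. By the Radon--Nikodym theorem there is a $\phi^a_t(X)\in L^\infty(\F_t)$ such that
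\begin{equation}\label{RN}
I_a([1_A]_tX)=I_a(0)+\E{1_Am_t(a)\phi^a_t(X)},\quad A\in\F_t .
\end{equation}
We make it unique by setting $\phi^a_t(X):=X_t$ on $\{m_t(a)=0\}$. Since $A$ is arbitrary in \eqref{RN}, the properties of $I_a$ show that $\phi^a_t$ is a concave monetary utility functional at time $t$. As an infimum of sigma-additive affine functionals, $I_a$ is continuous for decreasing sequences in $\R$. By \eqref{RN}, so is $\phi^a_t$.

\emph{Step 2: for $a,b\in\dom\gamma$ we have $\phi^a_t=\phi^b_t$ on $\{m_t(a)\wedge m_t(b)>0\}$.} Fix $X\in\R$ and $A\in\F_t$, and put $g:=1_A(m_t(a)\wedge m_t(b))$. The functions
$$f_a(s):=\E{g\phi^a_t(sX)},\qquad f_b(s):=\E{g\phi^b_t(sX)}$$
are concave and Lipschitz on $\mathbb R$ and vanish at $0$. It suffices to show that $f_a=f_b$.

Let $f_a$ be differentiable at $s$, and $f_b$ at $r$. For $\varepsilon>0$ choose $c,d\in\D_t$ that attain $I_a(sX)$ and $I_b(rX)$ up to $\varepsilon$. Put $p_\varepsilon:=\E{g\ang{X,c}_t}$ and $q_\varepsilon:=\E{g\ang{X,d}_t}$. For $v\in\mathbb R$ let
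$$G:=\phi^a_t(vX)-\phi^a_t(sX)-(v-s)\ang{X,c}_t,\qquad B:=\{G>0\}.$$
Using $c$ in the infimum that defines $I_a((vX)_B(sX))$, we get $\E{1_Bm_t(a)G}\le\varepsilon$. Hence $\E{gG}\le\varepsilon$, that is,
$$f_a(v)\le f_a(s)+(v-s)p_\varepsilon+\varepsilon\quad\text{for all }v .$$
So $p_\varepsilon\to f_a'(s)$ as $\varepsilon\to0$. In the same way $q_\varepsilon\to f_b'(r)$.

Now exchange the amount $g$ between $a\oplus^tc$ and $b\oplus^td$. The results have the form $a\oplus^tc'$ and $b\oplus^td'$, where $c',d'\in\D_t$ and $m_t(a)(c'-c)=g(d-c)=m_t(b)(d-d')$. By the choice of $c$ and $d$,
\begin{align*}
\gamma(a\oplus^tc)-\gamma(a\oplus^tc')&\le s(q_\varepsilon-p_\varepsilon)+\varepsilon,\\
\gamma(b\oplus^td)-\gamma(b\oplus^td')&\le r(p_\varepsilon-q_\varepsilon)+\varepsilon .
\end{align*}
By \eqref{EI} the left sides have a non-negative sum. Letting $\varepsilon\to0$, we obtain
$$(s-r)\big(f_b'(r)-f_a'(s)\big)\ge0 .$$
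If $f_b$ is also differentiable at $s$, then letting $r\to s$ from either side gives $f_a'(s)=f_b'(s)$. This holds for almost all $s$, so $f_a=f_b$.

\emph{Step 3: construction of $\phi$.} Countably many $a_k\in\dom\gamma$ realize all the essential unions $S_t$. Choose weights $\lambda_k>0$ with $\sum_k\lambda_k=1$ and $\sum_k\lambda_k\gamma(a_k)<\infty$. Then $a^*:=\sum_k\lambda_ka_k$ lies in $\dom\gamma$, and $\{m_t(a^*)>0\}=S_t$ for all $t$. Define $\phi_t:=\phi^{a^*}_t$. This is a continuous concave utility process, and $\phi_0=u$ by \eqref{static}. By \eqref{static}, \eqref{RN} and Step 2,
\begin{align*}
u(X)&=\inf_{a\in\dom\gamma}\big\{\ang{X1_{[0,t)},a}+I_a(X)\big\}\\
&=\inf_{a\in\dom\gamma}\big\{\ang{X1_{[0,t)},a}+I_a(0)+\E{m_t(a)\phi_t(X)}\big\}.
\end{align*}
Hence $u=u\circ\bar\phi_t$ for all $t\in\T$.

This extends to $\theta\in\Theta$. Suppose $\bar\phi_\theta X=\bar\phi_\theta Y$. For $k\ge-1$ let $X^k:=X+1_{\{\theta\le k\}}(Y-X)$, which is adapted because $Y-X$ vanishes before $\theta$. By locality, $\bar\phi_kX^k=\bar\phi_kX^{k-1}$ for $k\in\T$. So $u(X^k)=u(X)$ for all $k$. As $X^k\to Y$ boundedly and almost surely, \eqref{static} gives $u(Y)\ge\limsup_ku(X^k)=u(X)$. By symmetry $u(Y)=u(X)$. Thus $u=u\circ\bar\phi_\theta$.

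\emph{Step 4: time-consistency and uniqueness.} Let $\xi,\eta\in L^\infty(\F_t)$ satisfy
\begin{equation}\label{test}
u(U+[1_A\xi]_t)=u(U+[1_A\eta]_t)\quad\text{for all $A\in\F_t$ and all $U$ stopped at $t$.}
\end{equation}
We claim that $\xi=\eta$ on $S_t$. If not, we may assume that $\xi\ge\eta+\delta$ on a non-null set $A\subset S_t$ in $\F_t$, for some $\delta>0$. Then $u(U)\ge u(U+\delta[1_A]_t)$ for all $U$ stopped at $t$. By induction,
$$0\le u(-n\delta[1_A]_t)\le\gamma(a^*)-n\delta\,\E{1_Am_t(a^*)}\quad\text{for all }n,$$
which is impossible.

For $A$ and $U$ as in \eqref{test}, the identity $u=u\circ\bar\phi_t$ gives
\begin{equation}\label{ce}
u(U+[1_A\phi_t(X)]_t)=u(U+[1_A]_tX).
\end{equation}
Let $t\le\theta\in\Theta$. Since $u=u\circ\bar\phi_\theta$, the right side does not change if $X$ is replaced by $\bar\phi_\theta X$. So the claim gives $\phi_t(X)=\phi_t(\bar\phi_\theta X)$ on $S_t$. Off $S_t$ both sides equal $X_t$. Hence $\phi$ is time-consistent. Finally, \eqref{ce} holds for every extension, so the claim also proves uniqueness on $S_t$.
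\end{proof}

\subsection{The coherent case}

For $a,b\in\D$ and $A\in\F_t$, the concatenation of CDK is
$$a\oplus^t_Ab=a+1_{A\cap\{m_t(b)>0\}}\,m_t(a)(b^t-a^t).$$
A norm-closed subset of $\D$ that is closed under these operations is also closed under their versions at finite stopping times (CDK, Remark 4.12.1). So Theorem \ref{exchange} contains the stability criterion of CDK, now without relevance.

\begin{corollary}
Let $Q$ be a non-empty, norm-closed, convex subset of $\D$. Then $u(X)=\inf_{a\in Q}\ang{X,a}$ has an extension if and only if $a\oplus^t_Ab\in Q$ for all $a,b\in Q$, $t\in\T$ and $A\in\F_t$.
\end{corollary}

\begin{proof}
By separation, $\gamma$ is $0$ on $Q$ and $\infty$ elsewhere. So \eqref{EI} says that $a+g(b^t-a^t)\in Q$ for all $a,b\in Q$ and admissible $g$. Write $g=h\,m_t(a)$, where $0\le h\le1$ and $h=0$ on $\{g=0\}$.

Suppose $Q$ is closed under concatenation. If $h$ is simple, then $a+g(b^t-a^t)$ is a convex combination of the elements $a\oplus^t_{\{h>r\}}b$, $0\le r<1$. The general case follows by approximating $h$ from below.

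Conversely, suppose \eqref{EI} holds, and take $g=1_A(m_t(a)\wedge m_t(b))$. After $n$ successive exchanges with $b$ we find that
$$a+(1-(1-h)^n)\,m_t(a)(b^t-a^t)\in Q .$$
These elements converge in norm to $a\oplus^t_Ab$.
\end{proof}

\section{Special cases and examples}

Below, $\lim_{\mathcal U}$ denotes the limit along a fixed free ultrafilter on $\{1,2,\dots\}$.

\subsection{Unbounded stopping times}

Let $T=\infty$ and $\Omega=\{1,2,\dots\}$, with every point of positive probability. Let $\F_t$ be generated by $\{1\},\dots,\{t\}$. Define
$$\ell_t(X)(\omega):=\lim_{s,\,\mathcal U}X_s(\omega)\ \text{ if }\omega\le t,\qquad\ell_t(X)(\omega):=\lim_{n,\,\mathcal U}X_n(n)\ \text{ if }\omega>t .$$
This is a linear utility process, and $\bar\ell_s\bar\ell_t=\bar\ell_s$ for all deterministic $s\le t$. But for $\theta(\omega)=\omega$ and $X_s=1_{\{\theta=s\}}$ we have $\ell_0(X)=1$ and $\bar\ell_\theta X=0$. So $\ell\notin\cL$. Thus the conclusion of Theorem \ref{HB} is stronger than a one-step recursion.

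\subsection{The cocycle identity does not hold on all of $\cL$}\label{extwo}

Let $T=2$, $\Omega=\{1,2,\dots\}\times\{-1,1\}$ and $P[(n,\pm1)]=2^{-n-1}$. Let $\F_1$ be generated by the first coordinate, and let $\F_2$ consist of all subsets. Write $X_2(n,\pm1)=x_n\pm y_n$. The formulas
$$\phi_1(X)(n):=\min_{|q|\le1}\{x_n+qy_n+n|q|\}=x_n-(|y_n|-n)^+,\qquad\phi_0(X):=\lim_{\mathcal U}x_n$$
define a time-consistent concave utility process. Define $\ell,\ell'\in\cL$ by $\ell_0=\ell'_0=\phi_0$, $\ell_1(X)(n)=x_n+y_n/n$ and $\ell'_1(X)(n)=x_n$. Their minimal penalties are $\alpha_0(\ell)=\alpha_0(\ell')=0$, $\alpha_1(\ell')=0$ and $\alpha_1(\ell)=1$. Since $\ell\oplus^1\ell'=\ell'$, \eqref{cocycle} would read $0=-1$. So, in contrast to the sigma-additive case, the identity can fail for dual elements with bounded minimal penalty. The set $\Q$ in Theorem \ref{concave} has to exclude some of them.

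\subsection{Continuity cannot be dropped from Theorem \ref{exchange}}

On the space of Subsection \ref{extwo}, consider
$$u(X):=\frac12\sum_n2^{-n}x_n+\frac12\lim_{\mathcal U}(x_n+y_n).$$
This is a non-conglomerable expectation of the kind discussed by Dubins (1975). It is linear and relevant. Its penalty is infinite on $\D$, and among finitely additive functionals it is finite only at $u$ itself. So the exchange inequality holds trivially, even if finitely additive functionals are admitted.

Suppose $\phi$ is an extension. Take $X$ with $X_0=X_1=0$, $x\equiv0$ and $y\equiv1$, and let $A_n:=\{n\}\times\{-1,1\}$. Then
$$0=u([1_{A_n}]_1X)=u([1_{A_n}\phi_1(X)]_1)=2^{-n-1}\phi_1(X)(n)$$
for all $n$. Hence $\bar\phi_1X=0$, although $u(X)=1/2$. So $u$ has no extension.

\subsection{A quadratic penalty}

Let $T=2$, and let $\Omega$ consist of four equally likely points. Let $\F_1$ be generated by the set $B$ of the first two, and let $\F_2$ consist of all subsets. Put $\gamma(a):=\E{(a_2-1)^2}$ if $a_0=a_1=0$, and $\gamma(a):=\infty$ otherwise. This is the minimal penalty of a monotone mean--variance functional $u$. Its domain is closed under concatenation, and $\gamma$ is a sum of separate contributions from $B$ and $B^c$. Take $t=1$, $g=\frac121_B$,
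$$a_2=(3,1,0,0)\quad\text{and}\quad b_2=(1,0,\tfrac32,\tfrac32).$$
The exchange produces $(\frac{13}4,\frac34,0,0)$ and $(\frac34,\frac14,\frac32,\frac32)$, and raises the total penalty by $3/16$. By Theorem \ref{exchange}, $u$ has no extension, concave or not.

\bigskip
\noindent{\bf\Large References}
\medskip

{\parindent0pt\parskip2mm
Acciaio, B., F\"ollmer, H., Penner, I. (2012). {\sl Risk assessment for uncertain cash flows: model ambiguity, discounting ambiguity, and the role of bubbles.} Finance Stoch. {\bf16}, 669--709.

Acciaio, B., Penner, I. (2011). {\sl Dynamic risk measures.} Advanced Mathematical Methods for Finance, Springer, 1--34. Numbering as in arXiv:1002.3794.

Artzner, Ph., Delbaen, F., Eber, J.M., Heath, D. (1999). {\sl Coherent measures of risk.} Math. Finance {\bf9}, 203--228.

Beiglb\"ock, M., Pesenti, S.M., Sylvestre, M. (2026). {\sl Adapted law invariance and time-consistent dynamic risk measures.} arXiv:2607.04392.

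Bion-Nadal, J. (2009). {\sl Time consistent dynamic risk processes.} Stoch. Proc. Appl. {\bf119}, 633--654.

Cheridito, P., Delbaen, F., Kupper, M. (2004). {\sl Dynamic monetary risk measures for bounded discrete-time processes.} arXiv:math/0410453. Revised version in Electron. J. Probab. {\bf11} (2006), 57--106. Numbering as in the version of October 2004.

Cheridito, P., Kupper, M. (2011). {\sl Composition of time-consistent dynamic monetary risk measures in discrete time.} Int. J. Theor. Appl. Finance {\bf14}, 137--162.

Delbaen, F. (2006). {\sl The structure of m-stable sets and in particular of the set of risk neutral measures.} S\'eminaire de Probabilit\'es XXXIX, Springer, 215--258.

Dubins, L.E. (1975). {\sl Finitely additive conditional probabilities, conglomerability and disintegrations.} Ann. Probab. {\bf3}, 89--99.

El Karoui, N., Peng, S., Quenez, M.C. (1997). {\sl Backward stochastic differential equations in finance.} Math. Finance {\bf7}, 1--71.

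Epstein, L.G., Schneider, M. (2003). {\sl Recursive multiple-priors.} J. Econom. Theory {\bf113}, 1--31.

Ferrari, M., Laeven, R.J.A., Rosazza Gianin, E., Zullino, M. (2026). {\sl Time-consistency of cash-subadditive risk measures: the infimal cocycle property.} arXiv:2611.34192.

F\"ollmer, H., Penner, I. (2006). {\sl Convex risk measures and the dynamics of their penalty functions.} Statist. Decisions {\bf24}, 61--96.

F\"ollmer, H., Schied, A. (2002). {\sl Convex measures of risk and trading constraints.} Finance Stoch. {\bf6}, 429--447.

Hanany, E., Klibanoff, P. (2009). {\sl Updating ambiguity averse preferences.} B.E. J. Theor. Econ. {\bf9}(1).

Krylov, N.V. (1973). {\sl On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes.} Math. USSR Izv. {\bf7}, 691--709.

Laeven, R.J.A., Rosazza Gianin, E., Zullino, M. (2023). {\sl Dynamic return and star-shaped risk measures via BSDEs.} arXiv:2307.03447.

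Miranda, E., de Cooman, G. (2007). {\sl Marginal extension in the theory of coherent lower previsions.} Internat. J. Approx. Reason. {\bf46}, 188--225.

Murota, K. (2003). Discrete Convex Analysis. SIAM.

Roorda, B., Schumacher, J.M. (2016). {\sl Weakly time consistent concave valuations and their dual representations.} Finance Stoch. {\bf20}, 123--151.

Simons, S. (2008). From Hahn--Banach to Monotonicity. Lecture Notes in Math. 1693, Springer.
\par}

\end{document}
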